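# A Short Analysis of the EQUI Scheduling Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Selfish jobs choose among $m$ machines, and each machine runs the EQUI policy, which divides its processor equally among its unfinished jobs. Cohen, Dürr and Nguyen determined the price of anarchy and the strong price of anarchy of this game, for the makespan, in the four classical machine environments. We give a short, self-contained proof of their theorem.

For unrelated machines, their induction and case analysis are replaced by a charging argument: the jobs unfinished at a given instant pay equal shares for it, and no job pays more than twice its smallest processing time. For uniform and restricted identical machines, one inequality gives both upper bounds and one construction gives both lower bounds. The proofs also sharpen the result. On unrelated machines both prices lie between $m$ and $m+\ln m+1$, where the earlier bounds were $(m+1)/4$ and $2m$.

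## 1 Introduction

When users choose their own machines, the designer of a system controls only the rule by which each machine serves its jobs. Such rules are called *coordination mechanisms* [5], and they are judged by the quality of the equilibria they induce. Equal sharing is an attractive rule because it is *non-clairvoyant*: nobody has to report a processing time. The main theorem of Cohen, Dürr and Nguyen [6] shows that its equilibria are nevertheless as good in the worst case, up to a constant factor, as those of the shortest-first policy. The purpose of this paper is to give a simple proof of that theorem.

### 1.1 Preliminaries

**Scheduling.** There are $n$ jobs and $m$ machines. Job $i$ needs time $p_{i,j}\in(0,\infty]$ on machine $j$. A *profile* $\sigma$ sends each job to a machine on which this time is finite. The *load* of machine $j$ is $\ell_j=\sum_{i:\sigma(i)=j}p_{i,j}$ and the *makespan* is $C=\max_j\ell_j$. The least makespan of a profile is $\mathrm{OPT}$.

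**Machine environments.** Machines are *unrelated* if the $p_{i,j}$ are arbitrary. In the other three environments job $i$ has a *length* $p_i$. Machines are *identical* if $p_{i,j}=p_i$, *uniform* if $p_{i,j}=p_i/s_j$ for speeds $s_j>0$, and *restricted identical* if $p_{i,j}\in\{p_i,\infty\}$.

**Scheduling game.** The *cost* $c_i$ of job $i$ is its completion time. A profile is a *Nash equilibrium* if no job can lower its cost by moving alone. It is *strong* if no coalition can move so that all its members lower their costs. The *price of anarchy* (PoA) is the supremum of $C/\mathrm{OPT}$ over all instances with $m$ machines and all their Nash equilibria [14]. The *strong price of anarchy* (SPoA) is the same supremum over strong equilibria [1]. Since $\mathrm{SPoA}\le\mathrm{PoA}$, we prove upper bounds for the PoA and lower bounds for the SPoA.

**The policy.** Under EQUI, the unfinished jobs of a machine have at every moment received the same amount of processing. Hence
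$$w_j(x)=\sum_{i:\sigma(i)=j}\min\{p_{i,j},x\}$$
is the first time at which every job of machine $j$ has either finished or received $x$ units. Job $i$ pays $w_j(p_{i,j})$ on its own machine $j=\sigma(i)$, and it would pay $w_j(p_{i,j})+p_{i,j}$ after moving to another machine $j$. So $\sigma$ is a Nash equilibrium if and only if
$$c_i\le w_j(p_{i,j})+p_{i,j}\qquad\text{for all } i,j. \tag{1}$$
We also use the obvious bound $w_j(x)\le\ell_j$.

### 1.2 Previous and related work

The closest work is [6], whose conference version is by Dürr and Nguyen. For unrelated machines, it sorts the jobs by $q_i=\min_j p_{i,j}$ and proves
$$c_i\le 2q_1+\dots+2q_{i-1}+(n-i+1)q_i$$
by an induction with three cases. Comparing the makespan with $\sum_i q_i$ goes back to Ibarra and Kim [12]. The logarithmic upper bounds in [6] are quoted from Immorlica, Li, Mirrokni and Schulz [13]. The lower bounds adapt constructions of Aspnes et al. [2] and of Azar, Jain and Mirrokni [3].

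Later analyses of EQUI treat the sum [8] and the $\ell_k$-norms [7] of the completion times. We know of no simpler published treatment of the makespan.

| Machines | Bounds in [6] | Lower bound here | Upper bound here |
|---|---|---|---|
| identical | $2-1/m$ | $2-1/m$ | $2-1/m$ |
| uniform, $r$ speeds | $\Theta(\min\{\log m,r\})$ | $\frac14\min\{\log_4m,r\}$ | $3\min\{1+\log_2m,r\}$ |
| restricted identical | $\Theta(\log m)$ | $\frac14\log_4m$ | $3(1+\log_2m)$ |
| unrelated | from $(m+1)/4$ to $2m$ | $m$ | $m+H_m$ |

*Table 1. Bounds on both the PoA and the SPoA of EQUI. Here $H_m=1+\frac12+\dots+\frac1m$.*

### 1.3 Our contribution

The main simplification is the upper bound for unrelated machines (Theorem 3), which can be read directly after (1). It distributes the makespan among the jobs and bounds each share separately, so there is no inductive invariant and no case analysis. The sharing rule is classical. It is the airport cost allocation of Littlechild and Owen [15], and also the virtual time of fair queueing [9]. Our observation is that (1) bounds each share immediately.

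The other parts streamline known ideas.

- One test (Lemma 2) shows that all our equilibria are strong, replacing the coalition arguments made for individual instances in [6]. Its use of the shortest arriving job comes from [6, Lemma 3].
- Uniform and restricted identical machines are treated together. The upper bound is a halving argument in the tradition of [2, 4, 13]. It also gives the dependence on the number of speeds, which the arXiv version of [6] states without proof. For the game in which a job pays its machine's load, that parameter was studied in [10].
- Our lower-bound instances are variants of those in [6], with parameters that make the costs immediate. For identical machines we keep the instance of [6] and Graham's averaging argument [11].

No proof below relies on an outside result.

## 2 Existence of Nash equilibrium

For completeness we recall why equilibria exist. The potential is that of [6], written as a sum over pairs as in [8].

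**Lemma 1.** *Under EQUI the game is an exact potential game, and so it has a Nash equilibrium.*

*Proof.* Let $\Phi(\sigma)$ be the sum of $\min\{p_{i,j},p_{i',j}\}$ over all machines $j$ and all pairs $i\le i'$ of jobs on $j$. The terms involving job $i$ add up to $c_i$, and the others do not depend on $\sigma(i)$. A move of job $i$ therefore changes $\Phi$ and $c_i$ by the same amount, and a minimizer of $\Phi$ is an equilibrium. ∎

**Remark.** Theorem 3 of the arXiv version of [6] asserts that improving moves of coalitions also converge. That assertion is separate from the inefficiency theorem, and it does not hold. Take three machines and two jobs with processing times $(5,3,7)$ and $(3,5,7)$. The profiles
$$(1,3)\to(1,1)\to(3,2)\to(2,2)\to(1,3)$$
have costs $(5,7),(8,6),(7,5),(6,8),(5,7)$, so every job that moves gains. The strong equilibria needed below are all constructed explicitly.

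## 3 Inefficiency of equilibria under the EQUI policy

**Main Theorem** (Cohen, Dürr and Nguyen [6], with part 4 sharpened). *Under EQUI on $m\ge2$ machines, both the PoA and the SPoA are:*

1. *equal to $2-1/m$ for identical machines;*
2. *$\Theta(\min\{\log m,r\})$ for uniform machines with $r$ different speeds;*
3. *$\Theta(\log m)$ for restricted identical machines;*
4. *between $m$ and $m+H_m\le 2m$ for unrelated machines.*

We begin with the test for strong equilibria.

**Lemma 2.** *A Nash equilibrium $\sigma$ is strong if*
$$c_i\le w_j(p_{i,j})\qquad\text{whenever } j>\sigma(i)\text{ and }p_{i,j}<\infty. \tag{2}$$

*Proof.* Let some jobs move, and let $d_j$ be the number of arrivals minus the number of departures on machine $j$. Suppose $j$ has an arrival, and let $i$ be one with the least processing time $p=p_{i,j}$. Each arrival adds exactly $p$ to the sum $w_j(p)$, and each departure removes at most $p$. So the new cost of $i$ is at least $w_j(p)+d_jp$.

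If some $d_j\ge1$, this job does not gain, by (1). Otherwise all $d_j$ are zero, since their sum is zero. Then the highest-numbered machine that any job enters or leaves has an arrival, and all its arrivals come from lower-numbered machines. The shortest of them does not gain, by (2). ∎

### 3.1 Identical machines

**Proposition 1.** *On identical machines, $\mathrm{PoA}=\mathrm{SPoA}=2-1/m$.*

*Proof. (Upper bound)* Let job $i$ finish last in an equilibrium. Then $C=\ell_{\sigma(i)}$, and (1) gives $C\le\ell_j+p_i$ for the other machines. Summing,
$$mC\le\sum_j\ell_j+(m-1)p_i\le(2m-1)\mathrm{OPT}.$$

*(Lower bound)* Put $m-1$ unit jobs on every machine, and add a job of length $m$ to machine $m$. The long job would pay $2m-1$ anywhere. A unit job pays $m$ on machine $m$ and $m-1$ elsewhere, while $w_j(1)\ge m-1$ for all $j$. So (1) and (2) hold and the profile is a strong equilibrium. Its makespan is $2m-1$, whereas isolating the long job and spreading the others evenly gives makespan $m$. ∎

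### 3.2 Uniform and restricted identical machines

In the restricted model we regard all machines as having the same speed.

**Theorem 1.** *On uniform or restricted identical machines, $\mathrm{PoA}\le3(1+\log_2m)$. On uniform machines with $r$ speeds, also $\mathrm{PoA}\le3r$.*

*Proof.* Scale so that the largest speed is $1$ and $\mathrm{OPT}=1$. Given an equilibrium, let
$$B(t)=\{j:\ p_{i,j}\le1\text{ for some job $i$ with }c_i>t\},$$
and let $S(t)$ be the total speed of the machines in $B(t)$.

An optimal profile puts all jobs with $c_i>t$ on $B(t)$, so their total length is at most $S(t)$. By (1), every machine of $B(t+3)$ has load greater than $t+2$. In the equilibrium it therefore works on those jobs throughout $(t,t+2)$. Hence
$$2S(t+3)\le S(t). \tag{3}$$

Let $h$ be the integer with $3h<C\le3(h+1)$. The set $B(3h)$ is nonempty, so it contains a machine of speed $1$. By (3), $2^h\le S(0)\le m$, which gives the first bound.

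Again by (3), the $h+1$ nonempty sets $B(0),B(3),\dots,B(3h)$ are distinct. On uniform machines each of them consists of all machines whose speed reaches some threshold. Thus $h+1\le r$. ∎

**Theorem 2.** *On uniform machines with $r$ speeds, $\mathrm{SPoA}\ge\frac14\min\{\log_4m,r\}$. On restricted identical machines, $\mathrm{SPoA}\ge\frac14\log_4m$.*

*Proof.* Let $k=\min\{\lfloor\log_4m\rfloor-1,\ r-2\}$, omitting the second term in the restricted model. The claim is trivial if $k<0$. Otherwise it suffices to find a strong equilibrium with $C/\mathrm{OPT}\ge(k+2)/4$.

*The instance.* Take groups $G_0,\dots,G_k$ of machines, numbered in this order, with $|G_g|=4^{k-g}$. A job of *class* $h\in\{0,\dots,k\}$ has length $2^h$.

- In the uniform model, the machines of $G_g$ have speed $2^g$.
- In the restricted model, all machines have speed $2^k$, and class $h$ may use only the groups $G_g$ with $g\ge h$.

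A machine of $G_g$ with speed $s$ receives $s/2^g$ jobs of class $g$, and $s/2^{h+1}$ jobs of each class $h<g$.

*The equilibrium.* On such a machine $j$, each class below $g$ has load $1/2$, and for $h\le g$ exactly $s/2^h$ jobs have class at least $h$. So for a job $i$ of any class $h$,
$$w_j(p_{i,j})=1+\tfrac12\min\{g,h\}.$$
In particular $c_i=1+h/2$. If $g\ge h$, which includes every $j>\sigma(i)$, then $c_i=w_j(p_{i,j})$. If $g<h$, then $c_i-w_j(p_{i,j})=(h-g)/2<2^{h-g}\le p_{i,j}$. Thus (2) holds and (1) holds strictly. The profile is a strong equilibrium of makespan $1+k/2$.

*The optimum.* The total speed $T_g$ of $G_g$ satisfies $T_{g+1}\le T_g/2$. So class $h$ has total length $T_h+\frac12\sum_{g>h}T_g\le2T_h$. In two time units a machine of $G_h$ processes a whole number $2s/2^h$ of these jobs. Hence class $h$ fits on $G_h$ within time $2$, and $\mathrm{OPT}\le2$.

*Exactly $m$ machines and $r$ speeds.* We have used fewer than $4^{k+1}\le m$ machines. Add the missing ones, empty, at the start of the numbering. Forbid them to all jobs in the restricted model, and give them one tiny speed in the uniform model. There are now $k+2\le r$ speeds in the latter.

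To obtain exactly $r$, divide each $s_j$ by $\lambda_j$, for suitable $\lambda_1\le\dots\le\lambda_m=1$ close to $1$. This multiplies all times on machine $j$ by $\lambda_j$. It preserves (2), the strict inequalities (1), the makespan, and the bound $\mathrm{OPT}\le2$. ∎

### 3.3 Unrelated machines

Let $q_i=\min_jp_{i,j}$. Clearly $q_i\le\mathrm{OPT}$ and $\sum_iq_i\le m\,\mathrm{OPT}$.

**Theorem 3.** *On unrelated machines, $\mathrm{PoA}\le m+H_m\le2m$.*

*Proof.* Fix an equilibrium, and let $N(t)$ be the number of jobs, on all machines together, that are unfinished at time $t$. Charge each unfinished job at rate $1/N(t)$. The charges add up to $C$.

Consider a job $i$, and a machine $j$ with $p_{i,j}=q_i$. By (1), $c_i-q_i\le w_j(q_i)$. So throughout $[0,c_i-q_i)$ a longest job of machine $j$ is running, at rate at least $1/N(t)$, and it receives at most $q_i$ units of processing. Therefore
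$$\int_0^{c_i-q_i}\frac{dt}{N(t)}\le q_i .$$
This bounds the charge to job $i$ before time $c_i-q_i$. In its remaining $q_i$ time units it is charged at most $q_i$. Hence $C\le2\sum_iq_i\le2m\,\mathrm{OPT}$.

For the sharper bound, number the jobs so that $c_1\ge c_2\ge\cdots$. Then $N(t)\ge i$ for $t<c_i$, so the second charge is at most $q_i/i$. Finally,
$$\sum_i\frac{q_i}{i}\le\sum_{i\le m}\Big(\frac1i-\frac1m\Big)q_i+\frac1m\sum_iq_i\le H_m\,\mathrm{OPT}.\qquad∎$$

A chain of machines shows that the leading term cannot be improved.

**Theorem 4.** *On unrelated machines, $\mathrm{SPoA}\ge m$.*

*Proof.* Take an integer $K\ge2$ and let $n_j=K^{2(m-j)+1}$. Place on machine $j$:

- $n_j/K$ *long* jobs with processing time $x_j=(j-1+K)/n_j$;
- if $j>1$, another $n_j-n_j/K$ *short* jobs with processing time $(j-1)/n_j$.

A short job of machine $j+1$ may also run on machine $j$, where it needs time $x_j$. All other processing times are infinite.

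On machine $j$ the short jobs finish at time $j-1$, and the long jobs finish one time unit later. A short job of machine $j+1$ thus pays $j=w_j(x_j)$, so (1) holds. Condition (2) is vacuous. The profile is a strong equilibrium of makespan $m$.

Now move every short job down one machine. Machine $j$ then holds at most $n_j/K+n_j/K^2$ jobs, each with processing time $x_j$. Hence $\mathrm{OPT}\le(1+1/K)(1+m/K)$, which tends to $1$ as $K\to\infty$. ∎

Proposition 1 and Theorems 1–4 together prove the Main Theorem.

## 4 Conclusion and open questions

All upper bounds above follow directly from inequality (1), and all lower bounds use the single test (2). On unrelated machines, the arguments determine both prices of anarchy of EQUI as $m+O(\log m)$.

We leave two questions. Can the additive term $H_m$ be removed? And does every instance have a strong equilibrium, even though improving moves of coalitions can cycle?

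## References

1. N. Andelman, M. Feldman, Y. Mansour. Strong price of anarchy. *Games and Economic Behavior* 65, 2009.
2. J. Aspnes, Y. Azar, A. Fiat, S. Plotkin, O. Waarts. On-line routing of virtual circuits with applications to load balancing and machine scheduling. *Journal of the ACM* 44, 1997.
3. Y. Azar, K. Jain, V. Mirrokni. (Almost) optimal coordination mechanisms for unrelated machine scheduling. *SODA*, 2008.
4. Y. Azar, J. Naor, R. Rom. The competitiveness of on-line assignments. *Journal of Algorithms* 18, 1995.
5. G. Christodoulou, E. Koutsoupias, A. Nanavati. Coordination mechanisms. *Theoretical Computer Science* 410, 2009.
6. J. Cohen, C. Dürr, Nguyen Kim Thang. Non-clairvoyant scheduling games. *Theory of Computing Systems* 49, 2011. arXiv:1101.1256, whose numbering we use. Conference version in *SAGT*, 2009.
7. J. Cohen, C. Dürr, Nguyen Kim Thang. Smooth inequalities and equilibrium inefficiency in scheduling games. arXiv:1202.4302, 2012.
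8. R. Cole, J. R. Correa, V. Gkatzelis, V. Mirrokni, N. Olver. Inner product spaces for MinSum coordination mechanisms. *STOC*, 2011. arXiv:1010.1886.
9. A. Demers, S. Keshav, S. Shenker. Analysis and simulation of a fair queueing algorithm. *SIGCOMM*, 1989.
10. L. Epstein, R. van Stee. The price of anarchy on uniformly related machines revisited. *Information and Computation* 212, 2012.
11. R. L. Graham. Bounds for certain multiprocessing anomalies. *Bell System Technical Journal* 45, 1966.
12. O. H. Ibarra, C. E. Kim. Heuristic algorithms for scheduling independent tasks on nonidentical processors. *Journal of the ACM* 24, 1977.
13. N. Immorlica, L. Li, V. Mirrokni, A. S. Schulz. Coordination mechanisms for selfish scheduling. *Theoretical Computer Science* 410, 2009.
14. E. Koutsoupias, C. Papadimitriou. Worst-case equilibria. *STACS*, 1999.
15. S. C. Littlechild, G. Owen. A simple expression for the Shapley value in a special case. *Management Science* 20, 1973.
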